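\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\QH}{QH^*_T(X)}
\newcommand{\ev}{\mathrm{ev}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Equivariant quantum Giambelli formulae]{A short proof of the equivariant quantum Giambelli formulae for the Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC: 14N35 (primary); 14M15, 05E05 (secondary).}

\begin{abstract}
We derive Mihalcea's presentations and Giambelli formulae for the equivariant quantum cohomology of the Grassmannian directly from the definition of the quantum product. We write the class of each torus fixed point as a quantum product of top Chern classes, and a count of ranks then removes all quantum corrections from the Giambelli determinants. The proof needs no Pieri or Chevalley rule and no theory of symmetric functions.
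\end{abstract}
\maketitle

\section{Introduction}

Fix integers $0<p<m$, put $n=m-p$, and let $X=Gr(p,m)$ be the variety of $p$-planes in $\cx^m$, acted on by the diagonal torus $T$. Mihalcea \cite{Mi2} gave two presentations of the equivariant quantum cohomology ring $\QH$. In each of them he represented the Schubert classes by determinants which do not contain the quantum parameter. The aim of this note is to give a short proof of his theorem. It uses only the definition and associativity of the quantum product, the Schubert basis of equivariant cohomology, and one count of lines.

We keep the notation of \cite{Mi2}. Write $\Lambda=H_T^*(pt)=\z[T_1,\dots,T_m]$. As a module, $\QH$ is $H_T^*(X)\otimes\z[q]$. It is graded by complex degree, with $\deg T_i=1$ and $\deg q=m$, and its product is written $\circ$. The Schubert classes $\sigma_\lambda$ of the standard flag, for $\lambda$ in the $p\times n$ rectangle, are a basis over $\Lambda[q]$. The conjugate of a partition $\lambda$ is $\lambda'$.

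\subsection{Statement of the results}
Put $t_i=T_{m+1-i}$ for $1\leqslant i\leqslant m$, and $t_i=0$ for all other integers $i$. Take indeterminates $h_1,\dots,h_n$ and $e_1,\dots,e_p$, set $h_0=e_0=1$, and let all other $h_r$ and $e_r$ be zero. Starting from $\tau^0h_r=h_r$ and $\tau^0e_r=e_r$, define for $s\geqslant1$ and $r\in\z$
\begin{align}
\tau^{-s}h_r&=\tau^{-s+1}h_r+(t_{r+p-s}-t_{1-s})\,\tau^{-s+1}h_{r-1},\label{htau}\\
\tau^{s}e_r&=\tau^{s-1}e_r+(t_s-t_{p-r+s+1})\,\tau^{s-1}e_{r-1}.\label{etau}
\end{align}
The determinants in the theorem are
\begin{align*}
s_\lambda&=\det(\tau^{1-j}h_{\lambda_i+j-i})_{1\leqslant i,j\leqslant p},
& E_k&=\det(\tau^{1-j}h_{1+j-i})_{1\leqslant i,j\leqslant k},\\
\widetilde s_\lambda&=\det(\tau^{j-1}e_{\lambda'_i+j-i})_{1\leqslant i,j\leqslant n},
& H_k&=\det(\tau^{j-1}e_{1+j-i})_{1\leqslant i,j\leqslant k}.
\end{align*}

\begin{thm}[{\cite[Theorem 1.1]{Mi2}}]\label{main}
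(a) The assignment $h_r\mapsto\sigma_{(r)}$ defines an isomorphism of $\Lambda[q]$-algebras
\[\Lambda[q][h_1,\dots,h_n]/\langle E_{p+1},\dots,E_{m-1},E_m+(-1)^nq\rangle\longrightarrow\QH,\]
which takes $s_\lambda$ to $\sigma_\lambda$ for every $\lambda$ in the $p\times n$ rectangle.

(b) The assignment $e_r\mapsto\sigma_{(1^r)}$ defines an isomorphism of $\Lambda[q]$-algebras
\[\Lambda[q][e_1,\dots,e_p]/\langle H_{n+1},\dots,H_{m-1},H_m+(-1)^pq\rangle\longrightarrow\QH,\]
which takes $\widetilde s_\lambda$ to $\sigma_\lambda$ for every such $\lambda$.
\end{thm}

The original proof combines the theory of factorial Schur functions with two results of \cite{Mi1}: the equivariant quantum Chevalley rule, and the theorem that this rule characterizes the ring. Exterior powers give a shorter route to the algebraic part (see Laksov \cite{La}, Gatto--Santiago \cite{GS} and Korff--Vasilev \cite{KV}), but the identification with $\QH$ in \cite{KV} again rests on the characterization. Huang and Li \cite{HL} deduce the presentation and the Giambelli formula from their equivariant quantum Pieri rule, which they obtain from the complete flag variety. Giambelli formulae for all partial flag varieties were proved by Lam--Shimozono \cite{LS}, using the characterization, and by Anderson--Chen \cite{AC}, using Quot schemes.

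The closest earlier argument is Buch's proof \cite{Bu} of Bertram's non-equivariant formula \cite{Be}. From it we take the kernel of a curve, and the plan of showing that short products of special classes have no $q$-terms. Kernels were first used equivariantly in \cite{Mi1}. The idea of starting from the class of a point appears in \cite{MNS}, where the other Schubert classes are reached by left divided differences. A product formula for the point class, the quantum $K$-theory analogue of the case $|J|=n$ of our Proposition \ref{point}, is proved in \cite{AHMOX} using results of Kato and of Maeno--Naito--Sagaki. We obtain the relations by the degree argument and line count of Witten \cite{W} and Siebert--Tian \cite{ST}, in the Whitney form of Givental--Kim \cite{GK}. The step which we have not found in earlier proofs is the count of ranks described next.

\subsection{Idea of proof}
A polynomial in the Chern classes of the tautological subbundle can be evaluated with the cup product or with the quantum product. The polynomials of degree at most $n$ in these $p$ classes form a free $\Lambda$-module of rank $\binom{n+p}{p}=\binom mp$, which is also the number of $T$-fixed points of $X$. Each fixed point is cut out by $n$ coordinate hyperplanes, so its class is a product of $n$ linear factors, and one inequality shows that this product has no quantum correction. These $\binom mp$ products are linearly independent. Hence the two evaluations agree on the whole module, and in particular on the $n\times n$ determinants $\widetilde s_\lambda$.

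What remains is linear algebra with one monic polynomial $f(z)$, which stands for the Chern polynomial. It gives both the classical Giambelli formula and the presentation. Part (a) is part (b) for the dual Grassmannian.

\section{Factorial determinants}

Let $A=\Lambda[e_1,\dots,e_p]$ and $N_r(z)=(z-t_1)\cdots(z-t_r)$, with $N_0=1$. We use the usual generating polynomial of the factorial elementary functions (see e.g.\ \cite[\S2.1]{KV}),
\[f(z)=\sum_{r=0}^p(-1)^re_rN_{p-r}(z)=z^p+c_1z^{p-1}+\dots+c_p .\]
Here $c_r-(-1)^re_r$ is a $\Lambda$-combination of $1,e_1,\dots,e_{r-1}$. So the $c_r$ also generate $A$ freely, and the $\Lambda$-span $A_{\leqslant n}$ of the monomials with at most $n$ factors is the same for both sets of generators. It is free of rank $\binom mp$ and contains every $\widetilde s_\lambda$.

For a polynomial $g(z)$, let $[g]_j$ be the coefficient of $N_{j-1}$ when $g$ is expanded in the basis $N_0,N_1,\dots$. Given any sequence $a_1,a_2,\dots$ in $\Lambda$, put $e^{(0)}_r=e_r$ and
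\begin{equation}\label{rec}
e_r^{(s)}=e_r^{(s-1)}+(a_s-t_{p-r+s+1})\,e_{r-1}^{(s-1)}.
\end{equation}
The choice $a_s=t_s$ gives $e_r^{(s)}=\tau^se_r$.

\begin{lemma}\label{minor}
Let $\mu$ be a partition in the $p\times k$ rectangle, and put $j_i=p+i-\mu_i'$. Let $P_0,\dots,P_{k-1}$ be any monic polynomials, with $\deg P_s=s$, over a commutative $A$-algebra. In that algebra,
\[\det\bigl(e^{(l-1)}_{\mu'_i+l-i}\bigr)_{1\leqslant i,l\leqslant k}=(-1)^{|\mu|}\det\bigl([fP_{l-1}]_{j_i}\bigr)_{1\leqslant i,l\leqslant k}.\]
In particular, the left side does not depend on the sequence $(a_s)$.
\end{lemma}

\begin{proof}
Changing the $P_s$ amounts to unitriangular column operations, so we may take $P_s=(z-a_1)\cdots(z-a_s)$. From $(z-a)N_r=N_{r+1}+(t_{r+1}-a)N_r$ and \eqref{rec}, induction on $s$ gives
\[fP_s=\sum_{r=0}^{p+s}(-1)^re_r^{(s)}N_{p+s-r}.\]
Thus $[fP_{l-1}]_{j_i}=(-1)^{\mu_i'+l-i}e^{(l-1)}_{\mu_i'+l-i}$. Now remove the signs from the rows and columns.
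\end{proof}

Put $u(z)=N_m(z)+(-1)^pq$, and let $R$ be the quotient ring in Theorem \ref{main}(b).

\begin{lemma}\label{divides}
The elements $H_{n+1},\dots,H_{m-1},H_m+(-1)^pq$ vanish in a commutative $A[q]$-algebra $B$ if and only if $f$ divides $u$ in $B[z]$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{minor} to $\mu=(k)$, so that $j_i=p+i-1$. Choose $P_{k-1}$ by division with remainder: $N_{p+k-1}=fP_{k-1}+\rho$ with $\deg\rho<p$. The last column of the matrix is then $(-[\rho]_p,0,\dots,0)$, and the minor complementary to its first entry is unitriangular. Hence $H_k=[\rho]_p$. This is the coefficient of $z^{-1}$ in the expansion of $N_{p+k-1}/f$ in decreasing powers of $z$.

Since $t_i=0$ for $i>m$, we have $N_{m+i-1}=z^{i-1}N_m$ for $i\geqslant1$. So $H_{n+i}$ is the coefficient of $z^{-i}$ in $N_m/f$. As $q/f=qz^{-p}+\cdots$, the $p$ listed elements are the coefficients of $z^{-1},\dots,z^{-p}$ in $u/f$. They all vanish if $f$ divides $u$. Otherwise the leading term $bz^r$ of the remainder, where $0\leqslant r<p$, gives the nonzero term $bz^{r-p}$ in $u/f$.
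\end{proof}

\begin{lemma}\label{span}
The image of $A_{\leqslant n}$ spans $R$ over $\Lambda[q]$.
\end{lemma}

\begin{proof}
Let $M\subset R$ be its span. By Lemma \ref{divides}, $u=fg$ with $g\in R[z]$ monic of degree $n$. Take variables $z_0,\dots,z_n$, and multiply the $i$-th row of the Vandermonde determinant $\det\bigl(1,z_i,\dots,z_i^{n-1},g(z_i)\bigr)$ by $f(z_i)$. This gives
\[f(z_0)\cdots f(z_n)\prod_{i<j}(z_j-z_i)=\det\bigl(f(z_i),\,z_if(z_i),\dots,z_i^{n-1}f(z_i),\,u(z_i)\bigr)_{0\leqslant i\leqslant n}.\]
The right side has coefficients in $M$, since only $n$ columns involve the $c_r$. Multiplication by $z_j-z_i$ is injective on $(R/M)[z_0,\dots,z_n]$, so $f(z_0)\cdots f(z_n)$ has coefficients in $M$ too. These coefficients are all the monomials in the $c_r$ with at most $n+1$ factors. Hence $c_rM\subset M$ for all $r$, and $M=R$.
\end{proof}

\section{Equivariant quantum cohomology of the Grassmannian}

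Let $v_1,\dots,v_m$ be the standard basis of $\cx^m$ listed in reverse order. With the sign convention of \cite{Mi2} we have $c_1^T(\cx v_i)=-t_i$, and the standard flag is $F_k=\langle v_{m-k+1},\dots,v_m\rangle$. We use three standard facts.

\smallskip
(A) (\textbf{Schubert basis}, see \cite{KT}.) The classes $\sigma_\lambda$ of the varieties
\[\Omega_\lambda=\{V\in X:\dim V\cap F_{n+i-\lambda_i}\geqslant i\text{ for all }i\}\]
have degree $|\lambda|$ and form a $\Lambda$-basis of $H_T^*(X)$. The fixed points of $X$ are the spaces $V_\mu=\langle v_i:i\in I(\mu)\rangle$, for $\mu$ in the $p\times n$ rectangle. Here $I(\mu)$ and its complement in $\{1,\dots,m\}$ are
\[I(\mu)=\{\mu_i+p+1-i:1\leqslant i\leqslant p\},\qquad J(\mu)=\{p+i-\mu_i':1\leqslant i\leqslant n\}.\]
Write $\gamma|_\mu$ for the restriction of a class $\gamma$ to $V_\mu$. Then $\sigma_\lambda|_\mu=0$ unless $\lambda\subset\mu$, and $\sigma_\lambda|_\lambda$ is the product of the $|\lambda|$ normal weights:
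\begin{equation}\label{diag}
\sigma_\lambda|_\lambda=\prod_{i\in I(\lambda),\ j\in J(\lambda),\ j<i}(t_i-t_j).
\end{equation}

(B) (\textbf{The quantum product}, see \cite{Kim} and \cite[\S3]{Mi1}.) For $\alpha,\beta\in H_T^*(X)$ one defines
\[\alpha\circ\beta=\alpha\beta+\sum_{d\geqslant1}q^d\,(\ev_3)_*(\ev_1^*\alpha\cdot\ev_2^*\beta),\]
where $\ev_i:\overline{\mathcal M}_{0,3}(X,d)\to X$ are the evaluation maps. This product is graded, commutative and associative, and setting all $T_i=0$ gives the ordinary quantum product. If $\alpha$ and $\beta$ are the classes of $T$-stable subvarieties $Y$ and $Y'$, the coefficient of $q^d$ is supported on $\ev_3(\ev_1^{-1}Y\cap\ev_2^{-1}Y')$. So it restricts to zero at $V_\mu$ unless some stable map of degree $d$ meets $Y$, $Y'$ and $V_\mu$.

\smallskip
(C) (\textbf{Enumerative meaning}, \cite[Lemma 14]{FP}.) An ordinary three-point Gromov--Witten invariant of $X$ counts the maps from $\mathbb P^1$ of the given degree which send three marked points into general translates of the three given varieties.

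\begin{lemma}\label{vanish}
If $\gamma\in H_T^*(X)$ is nonzero and homogeneous of degree $r$, then $\gamma|_\mu\neq0$ for some $\mu$ with $|\mu|\leqslant r$.
\end{lemma}

\begin{proof}
Write $\gamma=\sum_{|\lambda|\leqslant r}b_\lambda\sigma_\lambda$, and take $\mu$ minimal with $b_\mu\neq0$. By (A), $\gamma|_\mu=b_\mu\,\sigma_\mu|_\mu\neq0$.
\end{proof}

Let $0\to S\to\cx^m\to Q\to0$ be the tautological sequence, and put
\[c_S(z)=\sum_{i=0}^p c_i^T(S)z^{p-i},\qquad c_Q(z)=\sum_{j=0}^n c_j^T(Q)z^{n-j}.\]
The \emph{kernel} of a curve in $X$ is the intersection of the $p$-planes which it parametrizes. The next lemma is due to Buch \cite[Lemma 1]{Bu}; the reducible case is in \cite[\S4]{Mi1}. We recall the proof.

\begin{lemma}\label{kernel}
The kernel of a genus zero stable map of degree $d$ has dimension at least $p-d$.
\end{lemma}

\begin{proof}
On $\mathbb P^1$ the pullback of $S$ is $\bigoplus_{i=1}^p\mathcal O(-d_i)$, with $d_i\geqslant0$ and $\sum d_i=d$. At least $p-d$ summands are trivial, and each of these is a constant line in $\cx^m$. If two curves meet at $V$, both kernels lie in $V$, and the codimension in $V$ of their intersection is at most the sum of their codimensions. Induct on the number of components.
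\end{proof}

For $J\subset\{1,\dots,m\}$ with $|J|\leqslant n$, let $Y_J\subset X$ be the Grassmannian of $p$-planes in $\langle v_i:i\notin J\rangle$. It is the zero scheme, of the expected codimension, of the section of $\bigoplus_{j\in J}\mathrm{Hom}(S,\cx v_j)$ given by the coordinate projections. So in $H_T^*(X)$ we have
\begin{equation}\label{euler}
[Y_J]=\prod_{j\in J}y_j,\qquad\text{where }y_j=c_p^T(S^*\otimes\cx v_j)=(-1)^pc_S(t_j).
\end{equation}

\begin{prop}\label{point}
If $|J|\leqslant n$, the quantum product of the classes $y_j$, $j\in J$, is also $[Y_J]$.
\end{prop}

\begin{proof}
The statement does not involve the flag, so we may renumber the coordinates and assume that $J=\{1,\dots,k\}$. By induction on $k$, it suffices to show that for $d\geqslant1$ the coefficient $\gamma$ of $q^d$ in $[Y_{J\setminus\{k\}}]\circ[Y_{\{k\}}]$ is zero.

Suppose that $\gamma\neq0$. Its degree $pk-md$ is then nonnegative, so $d<p$ and $d<k$. By Lemma \ref{vanish}, $\gamma|_\mu\neq0$ for some $\mu$ with $|\mu|\leqslant pk-md$. By (B), a stable map of degree $d$ meets $Y_{J\setminus\{k\}}$, $Y_{\{k\}}$ and $V_\mu$. Its kernel lies in $V_\mu\cap\langle v_{k+1},\dots,v_m\rangle$. By Lemma \ref{kernel}, at least $p-d$ elements of $I(\mu)$ exceed $k$, which means that $\mu_{p-d}\geqslant k-d$. Therefore
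\[|\mu|\geqslant(p-d)(k-d)=pk-md+d(n-k+d)>pk-md,\]
a contradiction.
\end{proof}

\begin{prop}\label{whitney}
In $\QH[z]$ we have $c_S(z)\circ c_Q(z)=u(z)$.
\end{prop}

\begin{proof}
The cup product $c_S(z)c_Q(z)$ is $N_m(z)$, by the Whitney formula. Since $\deg q=m$, the only possible correction is an integer multiple of $q$ in $c_p^T(S)\circ c_n^T(Q)$, and we may compute it non-equivariantly. The classes $(-1)^pc_p(S)$ and $c_n(Q)$ are those of $\{V\subset W\}$ and $\{V\supset L\}$, for a hyperplane $W$ and a one-dimensional subspace $L$. By (C), the integer is $(-1)^p$ times the number of lines in $X$ which meet these two loci and a point $V_0$, all in general position.

A line in $X$ is a pencil $\{V:K\subset V\subset U\}$, with $\dim K=p-1$ and $\dim U=p+1$. The conditions force $K=V_0\cap W$ and $U=V_0+L$. This line meets the three loci in the distinct points $U\cap W$, $K+L$ and $V_0$. So the number is $1$.
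\end{proof}

\section{Proof of the theorem}

Sending each $c_r$ to $c_r^T(S)$, that is, $f(z)$ to $c_S(z)$, defines two graded homomorphisms, of $\Lambda$-algebras and of $\Lambda[q]$-algebras respectively:
\[\Phi_0:A\longrightarrow H_T^*(X),\qquad\Phi:A[q]\longrightarrow\QH.\]
Here $\deg e_r=\deg c_r=r$. We regard $H_T^*(X)$ as a $\Lambda$-submodule of $\QH$.

\begin{prop}\label{count}
The maps $\Phi$ and $\Phi_0$ agree on $A_{\leqslant n}$.
\end{prop}

\begin{proof}
For $|J|=n$, put $\pi_J=\prod_{j\in J}(-1)^pf(t_j)\in A_{\leqslant n}$. By \eqref{euler} and Proposition \ref{point},
\[\Phi(\pi_J)=\Phi_0(\pi_J)=[Y_J].\]
These $Y_J$ are the $\binom mp$ fixed points. Their classes are linearly independent over $\Lambda$, since each has a nonzero restriction at its own point only. So the $\pi_J$ are $\binom mp$ independent elements of a module of rank $\binom mp$, and every element of $A_{\leqslant n}$ has a nonzero $\Lambda$-multiple in their span. As $\QH$ is torsion-free over $\Lambda$, the claim follows.
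\end{proof}

The next statement is the classical equivariant Giambelli formula, a form of the Kempf--Laksov formula \cite{KL}. We prove it by the usual method of vanishing at fixed points (cf.\ \cite{MS,KT}).

\begin{prop}\label{giambelli}
For $\lambda$ in the $p\times n$ rectangle, $\Phi_0(\widetilde s_\lambda)=\sigma_\lambda$.
\end{prop}

\begin{proof}
Both sides have degree $|\lambda|$. By Lemma \ref{vanish}, it suffices to compare them at $V_\mu$ when $|\mu|\leqslant|\lambda|$. In that case either $\lambda\not\subset\mu$ or $\lambda=\mu$.

Write $J(\lambda)=\{j_1<\dots<j_n\}$ and $J(\mu)=\{k_1<\dots<k_n\}$. At $V_\mu$, the polynomial $f$ specializes to $\prod_{i\in I(\mu)}(z-t_i)$. In Lemma \ref{minor} choose $P_s=(z-t_{k_1})\cdots(z-t_{k_s})$. Then
\[fP_{l-1}=N_{k_l-1}\cdot w_l,\qquad\text{where }w_l(z)=\prod_{i\in I(\mu),\ i>k_l}(z-t_i).\]
So the entry $[fP_{l-1}]_{j_i}$ is $0$ if $j_i<k_l$, and is $w_l(t_{k_l})$ if $j_i=k_l$.

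If $\lambda\not\subset\mu$, then $j_r<k_r$ for some $r$. All entries with $i\leqslant r\leqslant l$ vanish, so the determinant is zero, as is $\sigma_\lambda|_\mu$. If $\lambda=\mu$, the matrix is triangular, and $\Phi_0(\widetilde s_\lambda)|_\lambda=(-1)^{|\lambda|}\prod_lw_l(t_{k_l})$. This is the product \eqref{diag}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Since $\widetilde s_\lambda\in A_{\leqslant n}$, Propositions \ref{count} and \ref{giambelli} give $\Phi(\widetilde s_\lambda)=\sigma_\lambda$. In particular $\Phi$ is surjective. The matrix defining $\widetilde s_{(1^r)}$ is triangular with diagonal $e_r,1,\dots,1$, so $\Phi(e_r)=\sigma_{(1^r)}$.

By Proposition \ref{whitney} and Lemma \ref{divides}, $\Phi$ factors through $R$. By Lemma \ref{span}, $R$ is generated by $\binom mp$ elements as a $\Lambda[q]$-module. A surjection from such a module onto a free module of rank $\binom mp$ is bijective, so $R\to\QH$ is an isomorphism.
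\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $X'$ be the Grassmannian of $n$-planes in $(\cx^m)^*$, and order the dual basis as $v_i'=v_{m+1-i}^*$. The corresponding parameters are $t_i'=-t_{m+1-i}$, which again vanish unless $1\leqslant i\leqslant m$. The equivariant isomorphism $X\to X'$, $V\mapsto V^\perp$, preserves degrees of curves and carries $\Omega_\lambda$ to $\Omega_{\lambda'}$. It therefore identifies the two quantum rings, with $\sigma_\lambda$ corresponding to $\sigma_{\lambda'}$.

Apply part (b) to $X'$, writing $(n,t',h)$ in place of $(p,t,e)$. By Lemma \ref{minor}, its determinants may be computed from \eqref{rec} with any sequence $(a_s)$. Take $a_s=-t_{1-s}=0$. The coefficient in \eqref{rec} becomes
\[a_s-t'_{n-r+s+1}=t_{r+p-s}-t_{1-s},\]
so \eqref{rec} is exactly \eqref{htau}. Hence the determinants $\widetilde s_{\lambda'}$ and $H_k$ of $X'$ are $s_\lambda$ and $E_k$, and part (b) for $X'$ is part (a) for $X$.
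\end{proof}

\emph{Remark.} Setting $q=0$ in Theorem \ref{main} gives presentations of $H_T^*(X)$. Setting all $T_i=0$ gives the presentation of \cite{ST} and the Giambelli formula of \cite{Be}. None of these results was used above.

\end{document}
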